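\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\1}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Two-Sided Error Estimates for Reactive Flow around\\ Growing and Dissolving Particles in Dilute Regimes}
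\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Stokes flow and reactive transport around $N=\e^{-3}$ balls with radii of order $\e^\alpha$, $\alpha\in(1,3]$, which exchange mass with the fluid. Eden and H\"ofer proved convergence rates to a Brinkman-type limit for $\alpha=3$ and a Darcy-type limit for $\alpha<3$. We determine the order of the $L^2$-error. For separated particles it is $\e^{\alpha-1}$ plus the linear response of the limit solution to the initial particle configuration.

For $\alpha=3$ this gives $\e^2$ instead of $\e$ for a lattice. For $\alpha<3$ the term $\e^{(\alpha-1)/2}$ improves to $\e^{\alpha-1}$ for a lattice. Our estimates allow nonlinear exchange laws, complete dissolution, and centers that are not $\e$-separated. For $\alpha=3$ they require no regularity of the limit solution, and independent particles converge at the exact rate $N^{-1/2}$.
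\end{abstract}

\tableofcontents

\section{Introduction}
A cloud of small precipitates can resist a flow and change its chemical composition even when its volume is negligible. Eden and H\"ofer \cite{EH} studied a model of this situation with $N=\e^{-3}$ balls of radii $\e^\alpha r_i(t)$. The velocity $u_\e$ solves the Stokes equations with viscosity
\[
\kappa:=\e^{3-\alpha}.
\]
It transports a concentration $c_\e$, and the balls grow or shrink according to an exchange law $G(c_\e,r_i)$. The limit $(u,c,f)$ consists of a velocity, a concentration, and a distribution of positions and radii.

The main results \cite[Theorems 2.6 and 2.8]{EH} bound the error by
\begin{equation}\label{old}
\e\quad(\alpha=3),\qquad\qquad \e^{\frac{3-\alpha}4}+\e^{\frac{\alpha-1}2}\quad(1<\alpha<3),
\end{equation}
plus data errors. These include a Wasserstein distance and a dual Sobolev distance between the initial particle distributions. The centers are $\e$-separated, $G$ is affine in the concentration, and no particle can vanish. The limit must satisfy $c\in W^{1,\infty}$ and $u\in L^\infty_tW^{2,\infty}_x$, which mixed boundary conditions do not guarantee.

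We prove estimates from above and from below under weaker assumptions. For separated centers and accurate data they take the form
\[
\|u_\e-u\|_{L^2}+\|c_\e-c\|_{L^2}\asymp\e^{\alpha-1}+D .
\]
The \emph{defect} $D$ is obtained from two linear problems in the unperforated domain. It depends only on the limit solution and the data, and it can be evaluated in the standard examples:
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
configuration & bound in \cite{EH}, at best & exact order\\\hline
$\alpha=3$, interior lattice, equal radii & $\e$ & $\e^2$\\
$\alpha=3$, independent particles & not covered & $\e^{3/2}$\\
$\alpha<3$, lattice, equal radii & $\e^{\frac{3-\alpha}4}+\e^{\frac{\alpha-1}2}$ & $\e^{\frac{3-\alpha}4}+\e^{\alpha-1}$\\
$\alpha<3$, lattice, independent radii & $\e^{\frac{3-\alpha}4}+\e^{\frac{\alpha-1}2}$ & $\e^{\frac{3-\alpha}4}+\e^{\frac{3(\alpha-1)}4}$
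\end{tabular}
\end{center}
The hypotheses for this table are stated in Theorem \ref{th:rates}.

\subsection{Previous results}
\paragraph{Fixed microstructures.}
The critical scaling and the correctors go back to Cioranescu and Murat \cite{CM} and, for the Stokes equations, to Allaire \cite{A}. The Darcy rate in \eqref{old} was proved for periodic holes by Jing, Lu and Prange \cite{JLP}. Higher-order periodic models are studied in \cite{FJ}. For fixed independent particles of critical size in $\R^3$, H\"ofer and Jansen \cite{HJ} identified the fluctuations of order $N^{-1/2}$, following work such as \cite{FOT}. Their idea of placing the linear response inside the approximate solution is also basic here. Smearing independent particles on a scale slightly larger than $\e$ is used in \cite{HH}. The implicit effective law for nonlinear fluxes appears in \cite{JNS}.

\paragraph{Evolving microstructures.}
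Evolving balls with $\alpha=1$ are treated in \cite{WP,GPPW}. Vanishing particles occur in the derivation of mean-field models for Ostwald ripening \cite{N}, where there is no flow. The closest work is \cite{EH}. We take from it the model, the limit equations, and the plan of a relative energy argument in the moving domain.

\paragraph{What is new.}
Besides the two-sided estimate, we treat complete dissolution, which is listed as an open extension in \cite{EH}. We also show that the Wasserstein distance alone suffices to measure the initial geometry, a point left open in \cite[Section 5.3]{EH}.

\paragraph{Ingredients of the proof.}
We smear each particle with a kernel having two vanishing moments. The resulting Stokes corrector is divergence free, compactly supported, and exact on the particle. This removes the first-order error, and only interior regularity is needed. We compare each radius with the radius that the same particle would have in the limit concentration, so that no discretization error enters the relative energy. Finally, we compare radii in the variable $r^{3/2}$. This compensates for the degeneration of the trace inequality on a vanishing ball.

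\paragraph{Limitations.}
For $\alpha<3$ we assume that the Darcy velocity is bounded. Dissolution is allowed only if the limit concentration is undersaturated with respect to very small particles. For the wider class of exchange laws we prove existence but not uniqueness of microscopic solutions. The estimates hold for every weak solution.

\subsection{Outline of the paper}
Section \ref{s:setting} states the results. Section \ref{s:apriori} contains a priori bounds and the existence proofs. In Section \ref{s:limit} we prove the two-sided estimate and the lower bound $\e^{\alpha-1}$. In Section \ref{s:defect} we estimate the defect. The appendix collects the local inequalities.

\section{Setting and main results}\label{s:setting}
Let $S=(0,T)$ and let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outer normal $n$. Let $\Sigma_1,\Sigma_2$ be disjoint, nonempty, relatively open subsets of $\partial\Omega$ that cover it up to a null set. For distinct centers $z_1,\dots,z_N$, $N=\e^{-3}$, put
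\[
a_i=\e^\alpha r_i(t),\quad B_i=B_{a_i}(z_i),\quad\Gamma_i=\partial B_i,\quad \B=\bigcup_iB_i,\quad\Gamma=\partial\B,\quad\Omega_\e=\Omega\setminus\overline\B .
\]
These sets depend on time. The normal $\nu$ on $\Gamma$ points into the fluid, and $\nabla^s$ denotes the symmetric gradient. The microscopic problem is
\begin{equation}\label{micro}
\left\{\begin{aligned}
-\kappa\Delta u_\e+\nabla p_\e&=h_\e,\qquad\dive u_\e=0&&\text{in }\Omega_\e,\\
\partial_tc_\e-\dive(\nabla c_\e-u_\e c_\e)&=F(c_\e)&&\text{in }\Omega_\e,\\
u_\e=\dot a_i\nu,\qquad-\partial_\nu c_\e&=\e^{3-2\alpha}G(c_\e,r_i)&&\text{on }\Gamma_i,\\
(2\kappa\nabla^su_\e-p_\e)n&=0,\qquad c_\e=0&&\text{on }\Sigma_1,\\
u_\e&=0,\qquad\partial_nc_\e=0&&\text{on }\Sigma_2,\\
\dot r_i&=-\fint_{\Gamma_i}G(c_\e,r_i)&&\text{while }r_i>0,
\end{aligned}\right.
\end{equation}
with initial data $c_{\e,0}$ and $r_{i,0}$. A particle that reaches radius zero is removed for all later times, and terms involving its $B_i$ or $\Gamma_i$ are omitted from sums.

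\subsection{Assumptions and notation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$, and $\|\cdot\|_A$ for the norm of $L^2(A)$. Functions in $H^1_{\Sigma}$ vanish on $\Sigma$. We set
\begin{gather*}
\V=\{v\in H^1_{\Sigma_2}(\Omega)^3:\dive v=0\},\qquad \mathsf a(v,\psi)=2\kappa(\nabla^sv,\nabla^s\psi),\\
\|v\|_\kappa^2=\|v\|^2+\kappa\|\nabla v\|^2,\qquad |b|_p=\Big(\e^3\sum_i|b_i|^p\Big)^{1/p}\quad\text{for }b=(b_i)_{i\le N}.
\end{gather*}
The norm $\|\cdot\|_{\kappa,\Omega_\e}$ is defined likewise. Fix $C_0\ge2$.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item There is $\ell=\ell_\e>0$ such that $\dist(z_i,\partial\Omega)\ge\ell$ and every ball of radius $\ell$ contains at most $C_0(\ell/\e)^3$ centers. Let
\[
\eta_{ij}=\frac{\e^\alpha}{|z_i-z_j|}\1_{\{0<|z_i-z_j|<\ell\}},\qquad\eta_i=\sum_j\eta_{ij},\qquad\delta:=\frac{\ell^2}\kappa+|\eta|_3 .
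\]
We require $\ell^2/\kappa+\max_i\eta_i\le\delta_0$, where $\delta_0>0$ is small in terms of the other data.
\item $F\colon\R\to\R$ and $G\colon\R\times[0,\infty)\to\R$ are bounded and Lipschitz, and $F(0)\ge0$. The function $G$ is nonincreasing in its first variable, and $G(0,\sigma)\ge0\ge G(C_0,\sigma)$.
\item $r_{i,0}$, $c_{\e,0}$ and $c_0\in H^1_{\Sigma_1}(\Omega)$ take values in $[0,C_0]$. The norms of $h_\e,h$ in $L^\infty(S;L^2(\Omega))$ are at most $C_0$. The probability measure $f_0=f_0(x,\mathrm d\sigma)\,\mathrm dx$ on $\Omega\times[0,C_0]$ has spatial density at most $C_0$.
\item If $\alpha<3$, there is $r_*>0$ such that every ball $B_{C_0\ell}(x)$, $x\in\Omega$, contains at least $C_0^{-1}(\ell/\e)^3$ centers with $r_{i,0}\ge r_*$. The solution of $\dot\xi=-G(0,\xi)$, $\xi(0)=r_*$, is positive on $[0,T]$.
\end{enumerate}
We call the centers \emph{separated} if $\ell\le C_0\e$ and the balls $A_i:=B_\ell(z_i)$ are disjoint. Then $\eta=0$ and $\delta\asymp\e^{\alpha-1}$.

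The constants in $\lesssim$ and $\asymp$ depend only on $\Omega,\Sigma_1,\Sigma_2,T,\alpha,C_0,F,G,r_*$, on $\|c_0\|_{H^1}$, and on any norms of the limit solution that are assumed finite. All radii below are at most $K:=C_0+T\|G\|_{L^\infty}$. Since (A1) forces $\ell\gtrsim\e$, we have
\begin{equation}\label{scales}
\e^{\alpha-1}\lesssim\delta,\qquad\ell^2\le\kappa\delta,\qquad\e^\alpha\lesssim\ell\delta\le\sqrt\kappa\,\delta .
\end{equation}
For small $\delta_0$ it follows that $K\e^\alpha\le\ell/32$ and $|z_i-z_j|\ge8K\e^\alpha$ for $i\ne j$.

\begin{definition}\label{def:weak}
A weak solution of \eqref{micro} has Lipschitz radii $r_i\ge0$ that satisfy the last equation and remain zero once they vanish. For almost every $t$, $u_\e(t)$ is the weak solution of the Stokes problem. The concentration is bounded and belongs to $L^2(S;H^1_{\Sigma_1}(\Omega_\e))$. Its extension by zero is weakly continuous in $L^2(\Omega)$ and attains the initial value. For all $\varphi\in H^1(S\times\Omega)$ vanishing on $\Sigma_1$,
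\[
\ddt\int_{\Omega_\e}c_\e\varphi-\int_{\Omega_\e}c_\e(\partial_t\varphi+u_\e\cdot\nabla\varphi)=\int_{\Omega_\e}\big(F(c_\e)\varphi-\nabla c_\e\cdot\nabla\varphi\big)+\e^{3-2\alpha}\sum_i\int_{\Gamma_i}G(c_\e,r_i)\varphi .
\]
\end{definition}

\subsection{The limit system and existence of solutions}
For $k\in[0,1]$ let $V_k(b,\sigma)$ be the unique solution of
\begin{equation}\label{V}
V_k=G(b+k\sigma V_k,\sigma).
\end{equation}
By monotonicity of $G$, the function $V_k$ is bounded and Lipschitz uniformly in $k$, and it has the sign of $G(b,\sigma)$. Also $V_k(b,0)=G(b,0)$, $V_k(b,\sigma)\le G(0,\sigma)$ for $b\ge0$, and $|V_k-G|\lesssim k\sigma$.

Given $c$, define $X_k(t,x,\sigma)=\hat X_+$, where
\[
\partial_t\hat X=-V_k(c(t,x),\hat X_+),\qquad\hat X(0)=\sigma .
\]
Put $(V,X)=(V_1,X_1)$ if $\alpha=3$ and $(V,X)=(V_0,X_0)$ if $\alpha<3$. Set $f(t)=(x,X(t,x,\sigma))_\#f_0$ and
\[
q=4\pi X^2V(c,X),\qquad Q=\int q\,f_0(x,\mathrm d\sigma),\qquad R=6\pi\int X\,f_0(x,\mathrm d\sigma).
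\]
The limit concentration solves, in the usual weak sense,
\begin{equation}\label{limc}
\partial_tc-\dive(\nabla c-uc)=F(c)+Q,\qquad c(0)=c_0,
\end{equation}
with $c=0$ on $\Sigma_1$ and no flux through $\Sigma_2$. For almost every $t$ the velocity satisfies
\begin{equation}\label{limu}
\begin{aligned}
&u\in\V,\quad\mathsf a(u,\psi)+(Ru,\psi)=(h,\psi)\ \text{ for all }\psi\in\V&&(\alpha=3),\\
&Ru+\nabla p=h,\quad p\in H^1_{\Sigma_1},\quad(u,\nabla\phi)=0\ \text{ for all }\phi\in H^1_{\Sigma_1}&&(\alpha<3).
\end{aligned}
\end{equation}
This is the system of \cite{EH} in Lagrangian form; the function $H$ there is $\sigma V_1$.

\begin{theorem}[Existence]\label{th:exist}
Under \textup{(A1)--(A4)}, problem \eqref{micro} has a weak solution on $[0,T]$. For $\alpha=3$, the system \eqref{limc}--\eqref{limu} has a unique solution.
\end{theorem}

From now on $(u,c,f)$ is a solution of the limit system, and we add two assumptions.
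\begin{enumerate}[label=\textbf{(A\arabic*)},start=5]
\item Either (a) $G(0,0)=0$ and $r_{i,0}\ge C_0^{-1}$ for all $i$, or (b) $G(\|c\|_{L^\infty},0)\ge C_0^{-1}$.
\item If $\alpha<3$, then $u\in L^\infty(S\times\Omega)$.
\end{enumerate}

\begin{remark}
\begin{enumerate}
\item The setting of \cite{EH} has separated centers and falls under (A5)(a). Its solutions are uniformly bounded by \cite[Theorem 2.4]{EH}. Cutting off $F$ and $G$ at a sufficiently high level therefore gives (A2) without changing them.
\item Case (b) allows particles to dissolve. An example is $G(b,\sigma)=c^{\rm eq}-b$ with constant $c^{\rm eq}$, cut off for large $|b|$, together with $F=0$ and $\sup c_0<c^{\rm eq}$. Then $\sup c<c^{\rm eq}$ by the maximum principle.
\item If $G(0,0)>0\ge G(\|c\|_{L^\infty},0)$, a particle may nearly vanish and then grow again. Its radius then need not depend continuously on the data. We have no convergence result in this case.
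\end{enumerate}
\end{remark}

\subsection{Convergence results}
Fix a smooth radial function $\theta$, supported in $\{\frac18\le|y|\le\frac14\}$, with
\begin{equation}\label{moments}
\int\theta=1,\qquad\int|y|^2\theta=\int|y|^{-1}\theta=0 .
\end{equation}
It necessarily changes sign. Put $\theta_\ell=\ell^{-3}\theta(\cdot/\ell)$ and
\[
\theta_i=\e^3\theta_\ell(\cdot-z_i),\qquad\av\phi_i=(\theta_\ell*\phi)(z_i),\qquad\Lambda[r]v=6\pi\sum_ir_i\av v_i\theta_i .
\]
We transport the initial particles by the limit concentration, which is continuous in $x$ for almost every $t$ by Lemma \ref{lem:reg}:
\[
s_i(t)=X_\kappa(t,z_i,r_{i,0}),\qquad Q_\e=4\pi\sum_is_i^2\,V_\kappa(c(t,z_i),s_i)\,\theta_i .
\]
Let $\J g\in\V$ solve $\mathsf a(\J g,\psi)+(\J g,\psi)=(g,\psi)$ for all $\psi\in\V$. Define
\begin{equation}\label{tilde}
\tilde u=\J(h_\e+u-\Lambda[s]u),\qquad\partial_t\tilde c-\dive(\nabla\tilde c-u\tilde c)=F(c)+Q_\e,
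\end{equation}
where $\tilde c$ has the same initial and boundary conditions as $c$. For $k\in\{2,\infty\}$, the error and the defect are
\begin{align*}
E_k&=\|u_\e-u\|_{L^2(S;L^2(\Omega_\e))}+\|c_\e-c\|_{L^k(S;L^2(\Omega_\e))},\\
D_k&=\|\tilde u-u\|_{L^2(S\times\Omega)}+\|\tilde c-c\|_{L^k(S;L^2(\Omega))}.
\end{align*}
Finally, let $\iota=\|c_{\e,0}-c_0\|_{\Omega_\e(0)}$ and $f_\e(t)=\e^3\sum_i\delta_{(z_i,r_i(t))}$.

\begin{theorem}[Two-sided estimate]\label{th:main}
Let $\alpha\in(1,3]$ and assume \textup{(A1)--(A6)}. Every weak solution of \eqref{micro} satisfies, for $k\in\{2,\infty\}$,
\begin{equation}\label{main}
E_k\lesssim\delta+\iota+D_k,\qquad D_k\lesssim\delta+\iota+E_k .
\end{equation}
With the corrector $\chi$ from \eqref{chi}, we also have
\begin{equation}\label{main2}
\big\||r-s|_2\big\|_{L^2(S)}+\sup_S|r^{3/2}-s^{3/2}|_2+\|\nabla(c_\e-\tilde c-\chi)\|_{L^2(S;L^2(\Omega_\e))}\lesssim\delta+\iota+D_2 .
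\end{equation}
\end{theorem}

\begin{theorem}[Lower bound]\label{th:lower}
Assume in addition that the centers are separated, that $f_\e(0)\rightharpoonup f_0$ and $\iota\to0$, and that $Ru\not\equiv0$. If $\alpha<3$, assume also $u\in L^2(S;H^2_{\rm loc}(\Omega))$. Then $\liminf_{\e\to0}\e^{1-\alpha}E_2>0$. In particular, if $\iota\lesssim\e^{\alpha-1}$, then for small $\e$
\[
E_k\asymp\e^{\alpha-1}+D_k .
\]
\end{theorem}

The second inequality in \eqref{main} shows that the first is never worse than the bounds on $E_\infty$ in \cite{EH}. The next result bounds the error by Wasserstein distances alone.

\begin{theorem}[Wasserstein estimates]\label{th:wass}
Assume \textup{(A1)--(A6)}, and let
\[
d_p=\ell+\W_p(f_\e(0),f_0),\qquad\iota'=\iota+\|\J(h_\e-h)\|_{L^2(S\times\Omega)} .
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\alpha=3$, then $E_\infty+\|\W_1(f_\e,f)\|_{L^2(S)}\lesssim\delta+\iota'+d_3$.
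\item If $c,u\in L^\infty(S;W^{1,\infty}(\Omega))$, then
\[
E_\infty+\|\W_2(f_\e,f)\|_{L^2(S)}\lesssim\delta+\iota'+\kappa^{-1/2}d_2+\1_{\{\alpha<3\}}\big(\sqrt\kappa+\|\J u-u\|_{L^2(S\times\Omega)}\big).
\]
\end{enumerate}
Under \textup{(A5)(a)}, $L^2(S)$ can be replaced by $L^\infty(S)$.
\end{theorem}

The term $\J u-u$ is the Darcy boundary layer. It is $O(\kappa^{1/4})$ if, for almost every $t$ and all $l\in(0,1)$,
\begin{equation}\label{BL}
\inf_{v\in\V}\big(\|u(t)-v\|+l\|\nabla v\|\big)\lesssim l^{1/2}.
\end{equation}
Indeed, $\J u$ minimizes $\mathsf a(v,v)+\|v-u\|^2$ over $\V$. The extension hypothesis of \cite[Theorem 2.8]{EH} implies \eqref{BL}, by cutting off a vector potential as in \cite[Section 6]{EH}.

\subsection{Examples and exact rates}
Let $P=(0,1)^3$. By the \emph{lattice} we mean the centers of the $N$ cubes $P_i$ of side $\e$ that partition $P$, with $\ell=\e/2$.

\begin{theorem}\label{th:rates}
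Assume \textup{(A2)}, \textup{(A3)}, $h_\e=h$, $c_{\e,0}=c_0$ and $Ru\not\equiv0$. Let $\e$ be small.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\alpha=3$. Let $(z_i,r_{i,0})$ be independent with law $f_0$, where $f_0$ has compact support in $\Omega\times[0,\infty)$, and suppose that \textup{(A5)} holds almost surely. For every $\beta>0$ there is $C$ such that, for small $\e$ and with probability at least $1-\beta$, weak solutions exist and all satisfy
\[
C^{-1}\e^{3/2}\le E_2\le C\e^{3/2}.
\]
\item Let $\alpha=3$, $\overline P\subset\Omega$, $G\in C^{1,1}([0,\infty)^2)$ and $G(0,0)=0$. For the lattice with $r_{i,0}=r_*>0$ and $f_0=\1_P\,\mathrm dx\otimes\delta_{r_*}$, we have $E_2\asymp\e^2$.
\item Let $\alpha<3$, $\Omega=P$ and $G(0,0)=0$. Take the lattice with independent radii whose law $\mathfrak p$ has compact support in $(0,\infty)$, and $f_0=\mathrm dx\otimes\mathfrak p$. Assume that $c,u\in L^\infty(S;W^{1,\infty})$, that $u\in L^2(S;H^2_{\rm loc})$, that \eqref{BL} holds, and that $u\not\equiv0$ on $S\times\Sigma_2$. For any measurable choice of solutions,
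\[
(\E E_\infty^2)^{1/2}\asymp\e^{\frac{3-\alpha}4}+\begin{cases}\e^{\alpha-1}&\text{if $\mathfrak p$ is a Dirac mass},\\ \e^{\frac{3(\alpha-1)}4}&\text{otherwise}.\end{cases}
\]
If $\mathfrak p$ is a Dirac mass, the upper bound also holds for $\|\nabla(c_\e-c)\|_{L^2(S;L^2(\Omega_\e))}$ and for $\sup_S\W_2(f_\e,f)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (iii) improves the whole estimate of \cite[Theorem 2.8]{EH} for its periodic example when $\alpha<5/3$. The best exponent becomes $2/5$, at $\alpha=7/5$, instead of $1/3$. Thus the term $\e^{(\alpha-1)/2}$, described as sharp in \cite[Remark 2.9]{EH}, is not attained in these norms on this lattice. For $\alpha=3$, the distance $\W_2(f_\e,f)$ cannot be smaller than order $\e$. The gain in (i) and (ii) therefore concerns the fields and the individual radii.
\end{remark}

\section{A priori estimates and existence}\label{s:apriori}
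Call a closed time interval \emph{regular} if every radius is either identically zero or positive on it. On such an interval, $\Omega_\e$ is the image of a fixed domain under radial diffeomorphisms $\Psi$ that depend smoothly on $r$; see \cite[Section 4.1]{EH}.

Suppose that on a regular interval $y\in L^2_tH^1_{\Sigma_1}$ satisfies
\[
\ddt\int_{\Omega_\e}y\varphi-\int_{\Omega_\e}y(\partial_t\varphi+u_\e\cdot\nabla\varphi)=\av{\mathcal F,\varphi},\qquad\mathcal F\in L^2_t(H^1_{\Sigma_1})^* .
\]
Then, for every $C^1$ function $k(t)\ge0$,
\begin{equation}\label{chain}
\frac12\ddt\|y\|_{\Omega_\e}^2=\av{\mathcal F,y},\qquad\frac12\ddt\|(y-k)_+\|_{\Omega_\e}^2=\av{\mathcal F-\dot k,(y-k)_+}.
\end{equation}
This is the Lions--Magenes chain rule after pulling back by $\Psi$; compare \cite[Appendix B]{EH}. The transport term cancels the boundary motion because $\dive u_\e=0$ and $u_\e\cdot\nu=\dot a_i$. When a particle vanishes, these norms cannot jump upwards, by weak lower semicontinuity.

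Apply \eqref{chain} to $y=c_\e$ with $k=C_0+t\|F\|_{L^\infty}$, and to $y=-c_\e$ with $k=0$. By (A2) the boundary terms have a favorable sign, so
\begin{equation}\label{max}
0\le c_\e\le C_0+T\|F\|_{L^\infty},\qquad\dot r_i\ge-G(0,r_i).
\end{equation}
Hence $r_i(t)\ge\xi(T)$ for the particles in (A4). Under (A5)(a), all $r_i$ and $s_i$ are bounded below, since $G(0,\sigma)\lesssim\sigma$.

\begin{lemma}\label{lem:reg}
Let $u$ be bounded in $L^\infty(S;H^1)$ or in $L^\infty(S\times\Omega)$, with $(u,\nabla\phi)=0$ for all $\phi\in H^1_{\Sigma_1}$. Let $|g|\lesssim1$, and let $y$ solve \eqref{limc} with right-hand side $g$. Then
\[
\|y\|_{L^\infty}+\|\nabla y\|_{L^\infty(S;L^2)}+\|\partial_ty\|_{L^2(S\times\Omega)}+\|\Delta y\|_{L^2(S\times\Omega)}\lesssim1 .
\]
Moreover, for almost every $t$,
\begin{equation}\label{mult}
\|\phi\nabla y\|\lesssim(1+\|\Delta y\|^{1/2})\|\phi\|_{H^1}\qquad(\phi\in H^1(\Omega)).
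\end{equation}
\end{lemma}
\begin{proof}
The drift term equals $u\cdot\nabla y$ and is antisymmetric, so $y$ is unique. Let $y_j$ solve $\partial_ty_j-\Delta y_j=g-u_j\cdot\nabla y_j$ with $u_j=u\min\{1,j/|u|\}$. The maximum principle bounds $y_j$ uniformly. By maximal regularity for the self-adjoint mixed Laplacian, the other three norms are $\lesssim1+\|u_j\cdot\nabla y_j\|_{L^2(S\times\Omega)}$. If $u$ is bounded, the energy estimate concludes the argument.

For bounded $\phi\in H^1$, testing $\Delta y_j$ with $y_j\phi^2$ gives
\[
\|\phi\nabla y_j\|^2\le\|y_j\|_{L^\infty}\big(\|\Delta y_j\|\,\|\phi\|_{L^4}^2+2\|\phi\nabla y_j\|\,\|\nabla\phi\|\big).
\]
By truncation, this proves \eqref{mult} for $y_j$. If $u\in L^\infty(S;H^1)$, take $\phi=|u_j|$ and absorb $\|\Delta y_j\|^{1/2}$. Finally let $j\to\infty$. The proof of \eqref{mult} then applies to $y$ itself.
\end{proof}

The lemma applies to $c$ and $\tilde c$, since $Q$ and $Q_\e$ are bounded. Testing with the negative part shows that $c\ge0$. We set
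\[
m(t)=1+\|\partial_tc\|+\|\partial_t\tilde c\|+\|\Delta c\|+\|\Delta\tilde c\|,\qquad\text{so that}\quad\|m\|_{L^2(S)}\lesssim1 .
\]

\begin{proof}[Proof of Theorem \ref{th:exist}]
\textit{Step 1: Local existence.}
Let $\rho$ be the smallest positive radius at the starting time. Take an interval of length $\rho/(1+2\|G\|_{L^\infty})$. The paths of the remaining radii with the given initial values and $|\dot r_i|\le\|G\|_{L^\infty}$ form a compact convex set in the uniform norm. For each such path, solve the Stokes problem and then the semilinear parabolic problem in the reference domain. Both are uniquely solvable, and the bound on $c_\e$ in \eqref{max} holds. Define a new path by integrating $-\fint_{\Gamma_i}G(c_\e,r_i)$.

This map is continuous. Indeed, if paths converge uniformly, their derivatives converge weakly-$*$. The pulled-back velocity is affine in $\dot r$, with coefficients that are continuous in $r$ with values in $H^1$. It therefore converges weakly-$*$ in $L^\infty_tH^1$. By the Aubin--Lions lemma, the pulled-back concentrations and their traces are compact in $L^2$. Every limit point solves the problem for the limiting path, and that solution is unique. Schauder's theorem gives a fixed point.

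\textit{Step 2: Continuation.}
Iterating Step 1, we either reach $T$ or approach a time $t_*$ at which some radii tend to zero. Up to $t_*$, \eqref{chain} bounds $\nabla c_\e$ in $L^2$, and Lemma \ref{lem:stokes} bounds $u_\e$ in $L^\infty_tL^2$. The weak formulation then shows that $c_\e(t)$ has a weak limit as $t\uparrow t_*$. We remove the vanished particles and restart. This happens at most $N$ times.

\textit{Step 3: The limit system for $\alpha=3$.}
Given $\bar c\in L^2(S\times\Omega)$, compute $X,R,Q,u$ from $\bar c$. Let $c$ solve \eqref{limc} with right-hand side $F(\bar c)+Q$. For two inputs,
\[
\sup_\sigma|X^1-X^2|\lesssim\int_0^t|\bar c^1-\bar c^2|,\qquad\|u^1-u^2\|_{H^1}\lesssim\|R^1-R^2\|\,\|u^2\|_{L^4}.
\]
The outputs are uniformly bounded by Lemma \ref{lem:reg}. The energy estimate therefore gives $\|c^1-c^2\|^2(t)\lesssim\int_0^t\|\bar c^1-\bar c^2\|^2$, and some iterate of the map is a contraction.
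\end{proof}

\section{Passage to the limit}\label{s:limit}
\subsection{The relative energy argument}
We use the kernels $\Phi_\ell$, $\U_\ell$ and the functions $g_i$ of Appendix \ref{app}. Put $b_i=c(t,z_i)$, $V_i=V_\kappa(\av c_i,r_i)$ and
\begin{equation}\label{chi}
\chi=4\pi\e^3\sum_ir_i^2V_ig_i,\qquad w=\tilde c+\chi,\qquad e=c_\e-w,\qquad\mathcal L=|r^{3/2}-s^{3/2}|_2^2 .
\end{equation}
We extend $e$ into the particles by Lemma \ref{lem:trace}. By Lemma \ref{lem:sums}, $\|\chi\|\lesssim\delta$. The following three estimates hold for almost every $t$.

\begin{proposition}\label{pr:u}
We have
\[
\|u_\e-u\|_{\Omega_\e}\lesssim\delta+|r-s|_2+\|\tilde u-u\|,\qquad\|\tilde u-u\|\lesssim\delta+|r-s|_2+\|u_\e-u\|_{\Omega_\e}.
\]
\end{proposition}

\begin{proposition}\label{pr:c}
We have
\[
\ddt\|e\|_{\Omega_\e}^2+\|\nabla e\|_{\Omega_\e}^2\le C\big(\|e\|_{\Omega_\e}^2+\delta^2m^2+\|\tilde c-c\|^2+\|u_\e-u\|_{\Omega_\e}^2+|r-s|_2^2\big).
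\]
\end{proposition}

\begin{proposition}\label{pr:r}
We have
\[
\dot{\mathcal L}+C_0^{-1}|r-s|_2^2\le C\mathcal L+C\mathcal L^{1/2}\big(\|e\|_{H^1(\Omega_\e)}+\delta m+\|\tilde c-c\|\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\mathcal E=\|e\|_{\Omega_\e}^2+M\mathcal L$, with $M$ large enough to absorb the terms $|r-s|_2^2$. The three propositions and Young's inequality give
\begin{equation}\label{gron}
\dot{\mathcal E}+\tfrac12\|\nabla e\|_{\Omega_\e}^2+|r-s|_2^2\le C\big(\mathcal E+\delta^2m^2+\|\tilde c-c\|^2+\min\{\|u_\e-u\|_{\Omega_\e},\|\tilde u-u\|\}^2\big).
\end{equation}
We have $\mathcal E(0)\lesssim\iota^2+\delta^2$, and $\mathcal E$ has no upward jumps. Gronwall's inequality yields \eqref{main2} and $\sup_S\|e\|_{\Omega_\e}\lesssim\delta+\iota+D_2$. With Proposition \ref{pr:u}, this gives the first inequality in \eqref{main}.

For the second, recall that $c$ and $\tilde c$ are bounded and that $|\B|^{1/2}\lesssim\delta$. Therefore
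\[
\|\tilde c-c\|\le\|e\|_{\Omega_\e}+\|c_\e-c\|_{\Omega_\e}+C\delta .
\]
Inserting this into \eqref{gron} gives $\sup_S\mathcal E+\int_S|r-s|_2^2\lesssim(\delta+\iota+E_2)^2$. The last display and Proposition \ref{pr:u} now bound $D_k$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:u}: the velocity}
Fix $t$. By Lemma \ref{lem:coer} there is a unique $U\in\V$ with
\[
\mathsf a(U,\psi)+(\Lambda[r]U,\psi)=(h_\e,\psi)\qquad(\psi\in\V),
\]
and $\|U\|_\kappa\lesssim1$. Let $U_i=\av U_i$, and let $\mu_i$ be the uniform probability measure on $\Gamma_i$. Define
\[
W_i=6\pi a_i(\mu_i*\U_\ell)U_i,\qquad v_\e=u_\e-U+\sum_iW_i,\qquad\mathsf n=\Big|\Big(\sum_j\eta_{ij}|U_j|\Big)_i\Big|_2 .
\]

\begin{lemma}\label{lem:stokes}
We have $\|\sum_iW_i\|\lesssim\delta$ and $\|v_\e\|_{\kappa,\Omega_\e}\lesssim\delta+\mathsf n$, where $\mathsf n\lesssim1$.
\end{lemma}
\begin{proof}
\textit{Step 1: The correctors.}
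By \eqref{sphere} and \eqref{kernel}, $W_i$ is divergence free, supported in $B_{\ell/2}(z_i)$, and equal to $U_i$ on $B_i$. It satisfies $|W_i|\lesssim a_i|U_i|/|x-z_i|$. Lemma \ref{lem:sums} gives $\|\sum W_i\|\lesssim\ell^2/\kappa$ and $\mathsf n\lesssim1$.

Let $\psi\in\V$ vanish on $\B$. Since $\kappa a_i=\e^3r_i$, \eqref{kernel} gives
\[
\mathsf a(W_i,\psi)=-6\pi\e^3r_i\,U_i\cdot\int(\mu_i*\theta_\ell)\psi .
\]
We have $|\mu_i*\theta_\ell-\theta_\ell(\cdot-z_i)|\lesssim\e^\alpha\ell^{-4}\1_{A_i}$. The equation for $U$ and \eqref{overlap} therefore imply
\begin{equation}\label{resid}
\Big|\mathsf a\Big(U-\sum_iW_i,\psi\Big)-(h_\e,\psi)\Big|\lesssim\frac{\e^\alpha}\ell\|U\|\,\|\psi\|\lesssim\delta\|\psi\| .
\end{equation}

\textit{Step 2: The boundary values.}
Take $\zeta\in C_c^\infty(B_2(0))^3$ with $\zeta(y)=y$ for $|y|=1$, and put $y^0=\sum_i\dot a_i\zeta((x-z_i)/a_i)$. Then $\|y^0\|_{H^1}^2\lesssim\sum\dot a_i^2a_i\lesssim\delta^2$. Since $\Sigma_1$ is open and nonempty, the divergence maps $H^1_{\Sigma_2}(\Omega)^3$ onto $L^2(\Omega)$. Choose $y^1\in H^1_{\Sigma_2}$ with $\dive y^1=-\1_{\Omega_\e}\dive y^0$ and $\|y^1\|_{H^1}\lesssim\delta$.

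The field $Y=U-\sum_jW_j+y^1$ is divergence free in each $B_i$. Extension, Bogovski\u\i's operator on an annulus \cite[Chapter III]{G}, and scaling give a divergence-free $Z_i\in H^1_0(B_{2a_i}(z_i))^3$ with $Z_i=Y$ on $B_i$ and
\[
\|Z_i\|_\kappa^2\lesssim\kappa\big(\|\nabla Y\|_{B_i}^2+a_i^{-2}\|Y\|_{B_i}^2\big).
\]
On $B_i$ we have $Y=(U-U_i)+y^1-\sum_{j\ne i}W_j$. We estimate the three contributions to the sum over $i$ of the right-hand side.
\begin{itemize}
\item Lemma \ref{lem:int}, with $g=(h_\e-\Lambda[r]U)/\kappa$, bounds the first by $C\delta^2$.
\item Lemma \ref{lem:trace} bounds the second by $C\|y^1\|_\kappa^2\lesssim\delta^2$.
\item On $B_i$ we have $|W_j|+a_i|\nabla W_j|\lesssim\eta_{ij}|U_j|$, which bounds the third by $C\mathsf n^2$.
\end{itemize}
The $Z_i$ have disjoint supports. Hence $y=y^0+y^1-\sum Z_i$ satisfies $\|y\|_\kappa\lesssim\delta+\mathsf n$.

\textit{Step 3: The energy estimate.}
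By construction, $\psi=v_\e-y$ vanishes on $\Gamma$, and its extension by zero belongs to $\V$. The equation for $u_\e$ and \eqref{resid} give $\mathsf a(\psi,\psi)\lesssim(\delta+\|y\|_\kappa)\|\psi\|_\kappa$. Lemma \ref{lem:coer} concludes the proof.
\end{proof}

By (A6), or by Sobolev embedding if $\alpha=3$, $u$ is bounded in $L^6$. Writing $U=u+(U-u)$ in Lemma \ref{lem:sums} gives $\mathsf n\lesssim\delta+\delta_0\|U-u\|$. Lemma \ref{lem:trace} and (A6) give $\|U\|_\B+\|u\|_\B\lesssim\delta$. For small $\delta_0$, Lemma \ref{lem:stokes} thus implies
\begin{equation}\label{uU}
\delta+\|u_\e-u\|_{\Omega_\e}\asymp\delta+\|U-u\| .
\end{equation}

Write $\Lambda=\Lambda[r]$, which is bounded on $L^2$ by \eqref{overlap}. Put $v=\J(h_\e+u-\Lambda u)-u$. Since $U=\J(h_\e+U-\Lambda U)$, we have
\[
y:=U-u-v=\J(1-\Lambda)(U-u).
\]
This shows that $\|v\|\lesssim\|U-u\|$. It also shows that $\mathsf a(y,\psi)+(\Lambda y,\psi)=((1-\Lambda)v,\psi)$ for $\psi\in\V$. Lemma \ref{lem:coer} gives $\|y\|\lesssim\|v\|$, and so
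\begin{equation}\label{Uv}
\|U-u\|\asymp\|v\| .
\end{equation}
Finally,
\[
|(\Lambda[r]u-\Lambda[s]u,\psi)|\lesssim|r-s|_2\|\psi\|_\kappa .
\]
Here we use $\|u\|_{L^4}\|\psi\|_{L^4}\lesssim\|\psi\|_\kappa$ if $\alpha=3$, and (A6) if $\alpha<3$. Thus $\|v-(\tilde u-u)\|\lesssim|r-s|_2$. Together with \eqref{uU} and \eqref{Uv}, this proves the proposition.\qed

\subsection{Proof of Proposition \ref{pr:c}: the concentration}
We first record that
\begin{equation}\label{chiest}
\|\chi\|_{L^\infty}\lesssim1,\qquad\|\chi\|+\|\chi u\|+\|\nabla\chi\|_\B\lesssim\delta,\qquad\|\partial_t\chi\|_{\Omega_\e}\lesssim\delta m .
\end{equation}
For the first bound, let $z_i$ be the center nearest to $x$. Then $|x-z_j|\ge|z_i-z_j|/2$, so $|\chi(x)|\lesssim\kappa(1+\eta_i)$. On $B_i$ we have $|\nabla\chi|\lesssim\kappa\e^{-\alpha}\eta_i$, which gives $\|\nabla\chi\|_\B\lesssim|\eta|_2$. The other bounds follow from Lemma \ref{lem:sums}, (A6), and $|\partial_t(r_i^2V_i)|\lesssim1+|\av{\partial_tc}_i|$.

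Let
\[
\omega_i=\sup_{B_{K\e^\alpha}(z_i)}|\tilde c-\av c_i|+|b_i-\av c_i|+\eta_i .
\]
Lemma \ref{lem:int}, applied to $c$ and $\tilde c$, gives
\begin{equation}\label{omega}
|\omega|_2\lesssim\delta m+\|\tilde c-c\|,\qquad\|\nabla\tilde c\|_\B\lesssim\delta m .
\end{equation}
On $\Gamma_i$ we have $w=\av c_i+\kappa r_iV_i+O(\omega_i)$. By \eqref{V}, it follows that
\begin{equation}\label{match}
|G(w,r_i)-V_i|\lesssim\omega_i\qquad\text{on }\Gamma_i .
\end{equation}

By Reynolds' theorem, $w$ satisfies the identity preceding \eqref{chain} with $\mathcal F=\partial_tw+u_\e\cdot\nabla w$. Therefore
\[
\frac12\ddt\|e\|_{\Omega_\e}^2=\int_{\Omega_\e}\big(F(c_\e)-\partial_tw-u_\e\cdot\nabla w\big)e-\int_{\Omega_\e}\nabla c_\e\cdot\nabla e+\e^{3-2\alpha}\sum_i\int_{\Gamma_i}G(c_\e,r_i)e .
\]
Integrate the transport term by parts, and test \eqref{tilde} with the extension of $e$. This gives
\[
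\frac12\ddt\|e\|_{\Omega_\e}^2+\|\nabla e\|_{\Omega_\e}^2=I_1+I_2+I_3+I_4,
\]
where
\begin{align*}
I_1&=\e^{3-2\alpha}\sum_i\int_{\Gamma_i}G(c_\e,r_i)e-(\nabla\chi,\nabla e)-(Q_\e,e),\\
I_2&=\int_{\Omega_\e}\big(F(c_\e)-F(c)-\partial_t\chi\big)e,\\
I_3&=\int_{\Omega_\e}\big(w(u_\e-u)+\chi u\big)\cdot\nabla e+\int_\Gamma we\,u_\e\cdot\nu,\\
I_4&=\int_\B\big(\partial_t\tilde c-F(c)\big)e+\int_\B(\nabla w-\tilde cu)\cdot\nabla e .
\end{align*}
By \eqref{gi},
\[
I_1=4\pi\e^3\sum_ir_i^2\fint_{\Gamma_i}\big(G(c_\e,r_i)-V_i\big)e+4\pi\e^3\sum_i\big(r_i^2V_i-s_i^2V_\kappa(b_i,s_i)\big)\av e_i .
\]
Monotonicity gives $(G(c_\e,r_i)-G(w,r_i))e\le0$. Hence \eqref{match} and Lemma \ref{lem:trace} yield
\[
I_1\le C(|\omega|_2+|r-s|_2)\|e\|_{H^1}.
\]
Next, \eqref{chiest} gives
\[
|I_2|\lesssim(\|e\|+\|\tilde c-c\|+\delta m)\|e\| .
\]
The boundary integral in $I_3$ is at most $C\e^{3\alpha}\sum r_i^2\fint_{\Gamma_i}|e|\lesssim\e^{3(\alpha-1)}\|e\|_{H^1}$. Thus
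\[
|I_3|\lesssim(\|u_\e-u\|_{\Omega_\e}+\delta)\|e\|_{H^1}.
\]
Finally, $\|e\|_\B\lesssim\delta\|e\|_{H^1}$ and $\|\nabla w\|_\B+\|u\|_\B\lesssim\delta m$, so $|I_4|\lesssim\delta m\|e\|_{H^1}$. The proposition follows from \eqref{omega} and Young's inequality.\qed

\subsection{Proof of Proposition \ref{pr:r}: the radii}
By \eqref{match}, as long as $r_i>0$,
\[
\dot r_i=-V_\kappa(b_i,r_i)+O\Big(\omega_i+\fint_{\Gamma_i}|e|\Big).
\]
Let $y_i=r_i^{3/2}-s_i^{3/2}$. For almost every time, also after either radius has vanished,
\[
\tfrac23\dot y_i=-r_i^{1/2}V_\kappa(b_i,r_i)+s_i^{1/2}V_\kappa(b_i,s_i)+O\Big(\omega_i+r_i^{1/2}\fint_{\Gamma_i}|e|\Big).
\]
The function $\sigma^{1/2}(V_\kappa(b_i,\sigma)-G(b_i,0))$ has derivative $O(\sigma^{1/2})$. It is therefore Lipschitz as a function of $\sigma^{3/2}$, and
\[
\ddt y_i^2+3G(b_i,0)\,y_i\,(r_i^{1/2}-s_i^{1/2})\le Cy_i^2+C|y_i|\Big(\omega_i+r_i^{1/2}\fint_{\Gamma_i}|e|\Big).
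\]
Under (A5)(b) we use $G(b_i,0)\ge C_0^{-1}$ and the elementary inequality
\[
(r_i^{3/2}-s_i^{3/2})(r_i^{1/2}-s_i^{1/2})\ge\tfrac34(r_i-s_i)^2 .
\]
Under (A5)(a) the radii are bounded below. Then both $y_i(r_i^{1/2}-s_i^{1/2})$ and $(r_i-s_i)^2$ are $O(y_i^2)$. In either case we sum over $i$ and apply \eqref{omega} and Lemma \ref{lem:trace}. The factor $r_i^{1/2}$ is exactly the weight in \eqref{trace2}.\qed

\subsection{Proof of Theorem \ref{th:lower}}
Here $\delta\asymp\e^{\alpha-1}$ and $\mathsf n=0$. For $\alpha=3$, interior regularity gives $u\in L^\infty(S;H^2_{\rm loc})$. Suppose that $E_2=o(\delta)$ along a sequence. By Theorem \ref{th:main} and \eqref{uU}, $|r-s|_2$ and $\|U-u\|$ tend to zero in $L^2(S)$.

Take a smooth radial $\vartheta$, supported in $\{\frac18\le|y|\le\frac14\}$, with
\[
\int\vartheta=\int|y|^2\vartheta=0,\qquad\int|y|^{-1}\vartheta=1 .
\]
Fix $\tau\in(0,\frac14)$ and set $L_iv=(\vartheta_{\tau\ell}*v)(z_i)$. For small $\e$ this average is taken in the fluid. By \eqref{sphere}, $\vartheta_{\tau\ell}*\U$ is supported in $B_{\tau\ell}(0)$ and is $O(1/(\tau\ell))$. It equals $(6\pi\tau\ell)^{-1}\mathrm{Id}$ in $B_{\tau\ell/8}(0)$. Consequently,
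\[
\frac{a_i}{\tau\ell}U_i=L_iW_i=L_iU+L_iv_\e-L_i(u_\e-u)-L_iu .
\]
Restrict $|\cdot|_2$ to the indices with $A_i\subset\Omega'$, where $\Omega'\Subset\Omega$. Testing the equation for $U$ with $\vartheta_{\tau\ell}*\U$ gives
\[
|L_iU|\lesssim\kappa^{-1}(\tau\e)^{1/2}\|h_\e-\Lambda[r]U\|_{A_i},\qquad\text{so}\quad|LU|_2\lesssim\tau^{1/2}\delta .
\]
The functional $L_i$ annihilates affine functions. Poincar\'e's inequality and Lemma \ref{lem:stokes} therefore give
\[
|Lv_\e|_2\lesssim\tau^{-1/2}\e\|\nabla v_\e\|_{\Omega_\e}\lesssim\tau^{-1/2}\delta^{3/2},\qquad|Lu|_2\lesssim\tau^{1/2}\e^2\|\nabla^2u\|_{\Omega'} .
\]
Also $|L(u_\e-u)|_2\lesssim\tau^{-3/2}\|u_\e-u\|_{\Omega_\e}$. Since $a_i/\ell\asymp\delta r_i$, we obtain
\[
|(r_iU_i)_i|_2\lesssim\tau^{3/2}(1+\|\nabla^2u\|_{\Omega'})+(\tau\delta)^{1/2}+\tau^{-1/2}\delta^{-1}\|u_\e-u\|_{\Omega_\e}.
\]
Let $\e\to0$ and then $\tau\to0$. It follows that $\Lambda[r]U$, and hence $\Lambda[s]u$, tends to zero in $L^1_{\rm loc}(S\times\Omega)$.

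On the other hand, for almost every $t$ the functions $u(t,\cdot)$ and $X(t,\cdot,\cdot)$ are continuous. Since $f_\e(0)\rightharpoonup f_0$, dominated convergence gives $\Lambda[s]u\to Ru$ in distributions. This contradicts $Ru\not\equiv0$. The last assertion of the theorem follows from \eqref{main}.\qed

\section{Estimates of the defect}\label{s:defect}
By \eqref{limu},
\begin{equation}\label{du}
\tilde u-u=\J(h_\e-h)+\J(Ru-\Lambda[s]u)+\1_{\{\alpha<3\}}(\J u-u).
\end{equation}
The difference $\tilde c-c$ solves the linear equation with source $Q_\e-Q$ and zero data. The energy estimates are
\begin{equation}\label{lin}
\begin{gathered}
\|\J g\|_\kappa\lesssim\min\{\|g\|,\kappa^{-1/2}\|g\|_{(H^1)^*}\},\\
\|\tilde c-c\|_{L^\infty(S;L^2)}+\|\nabla(\tilde c-c)\|_{L^2(S\times\Omega)}\lesssim\|Q_\e-Q\|_{L^2(S;(H^1)^*)} .
\end{gathered}
\end{equation}
If $\alpha<3$, replacing $V_\kappa,X_\kappa$ by $V,X$ changes them by $O(\kappa)$.

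\subsection{Proof of Theorem \ref{th:wass}}
Let $f^\ell$ be obtained from $f_\e(0)$ by spreading each center uniformly over $A_i$. Its spatial density is bounded, and $\W_p(f^\ell,f_0)\le d_p$. The functions $X$ and $q$ are Lipschitz in $\sigma$. By Gronwall's inequality, their values at $(t,x,\sigma)$ and $(t,x',\sigma)$ differ by at most
\begin{equation}\label{dep}
C|c(t,x)-c(t,x')|+C\int_0^t|c(\tau,x)-c(\tau,x')|\dd\tau .
\end{equation}
Hence $|\nabla_xX|+|\nabla_xq|\lesssim\gamma:=|\nabla c|+\int_0^t|\nabla c|$. By \eqref{mult}, $\|\gamma\phi\|\lesssim m\|\phi\|_{H^1}$.

Let $\varrho=\ell+\delta$ in case (i), and $\varrho=\ell+\kappa\1_{\{\alpha<3\}}$ in case (ii). For $x\in A_i$ and $x'=z_i$, the expression \eqref{dep} has $L^2(f^\ell)$-norm $O(\varrho m)$. In case (i) this follows from Poincar\'e's inequality and Lemma \ref{lem:int}; in case (ii) it is immediate. Replacing $\av\phi_i$ by $\phi(x)$ costs $O(\ell\|\nabla\phi\|)$ in the same norm. For smooth $\phi$ and $\psi$, H\"older's inequality then gives
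\[
\Big|(Q_\e,\phi)-\int q\phi\dd f^\ell\Big|\lesssim\varrho m\|\phi\|_{H^1},\qquad\Big|(\Lambda[s]u,\psi)-6\pi\int Xu\cdot\psi\dd f^\ell\Big|\lesssim\varrho m\|\psi\|_{H^1}.
\]
We replace $f^\ell$ by $f_0$ using Lemma \ref{lem:transport}. For $q\phi$ we take $p=2$ and the majorant $C(|\nabla\phi|+(1+\gamma)|\phi|)$. For $Xu\cdot\psi$ a majorant is
\[
C\big(|\nabla u||\psi|+|u||\nabla\psi|+|u|(1+\gamma)|\psi|\big).
\]
Its norm is $O(m\|\psi\|_{H^1})$ in $L^{3/2}$ in case (i), and in $L^2$ in case (ii). With $p=3$ and $p=2$ respectively, we conclude that
\[
\|Q_\e-Q\|_{(H^1)^*}+\|\Lambda[s]u-Ru\|_{(H^1)^*}\lesssim(\varrho+d_p)m .
\]
The bounds for $E_\infty$ now follow from \eqref{du}, \eqref{lin} and \eqref{main}.

Let $f^\ell(t)=(x,X)_\#f^\ell$. By \eqref{dep}, $\W_2(f_\e(t),f^\ell(t))\lesssim|r-s|_2+\varrho$. In case (ii), $X$ is Lipschitz in $(x,\sigma)$, so $\W_2(f^\ell(t),f(t))\lesssim d_2$. In case (i), apply Lemma \ref{lem:transport} with $p=2$ to $\varphi(x,X)$, where $\varphi$ is $1$-Lipschitz. Kantorovich duality gives $\W_1(f^\ell(t),f(t))\lesssim d_2$. We conclude by \eqref{main2}. Under (A5)(a), $|r-s|_2\lesssim|r^{3/2}-s^{3/2}|_2$, so the bounds are uniform in time.\qed

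\subsection{Proof of Theorem \ref{th:rates} in the critical case}
Let $\Omega'\Subset\Omega$ be a smooth neighborhood of the spatial support of $f_0$. Interior regularity gives $u\in L^\infty(S;H^2_{\rm loc})$ and $\|\J\phi\|_{H^2(\Omega')}\lesssim\|\phi\|$. In particular $u$ is locally bounded.

For $\phi\in L^2(S\times\Omega)$, let $\varphi$ solve $-\partial_t\varphi-\Delta\varphi-u\cdot\nabla\varphi=\phi$ with $\varphi(T)=0$ and the mixed boundary conditions. The energy estimate and interior parabolic regularity give $\|\varphi\|_{L^2(S;H^2(\Omega'))}\lesssim\|\phi\|_{L^2}$. By duality,
\begin{equation}\label{dual}
D_2\lesssim\sup\Big\{\Big|\int_S(Q_\e-Q,\varphi)\Big|+\Big|\int_S(\Lambda[s]u-Ru,\psi)\Big|\Big\},
\end{equation}
where $\varphi$ and $\psi$ range over the unit ball of $L^2(S;H^2(\Omega'))$.

\textit{Proof of (i).}
Let $L=\log(1/\e)$ and $\ell=\e L$. The following three events have probability tending to one.
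\begin{itemize}
\item Every ball of radius $\ell$ contains $O(L^3)$ centers, by Chernoff's bound on a grid.
\item All distances are at least $\e^2/L$, since the expected number of closer pairs is $O(L^{-3})$.
\item $\e^3\sum_{i,j}\eta_{ij}^3\le\e^6L^2$, since the pairs at distance at least $\e^3$ contribute $O(\e^6L)$ in expectation.
\end{itemize}
On these events, $\max\eta_i\lesssim\e L^4$ and $\eta_i^3\lesssim L^6\sum_j\eta_{ij}^3$. Thus (A1) holds with $\delta\lesssim\e^2L^3$. By \eqref{main}, it suffices to prove the assertion for $D_2$.

Up to deterministic terms, $\tilde c-c$ and $\tilde u-u$ are sums of $N$ independent contributions. Each has $L^2$-norm $O(\e^3)$, by duality and $H^2(\Omega')\subset L^\infty(\Omega')$. The total variance is therefore $O(\e^3)$. The means are given by
\[
\E(Q_\e,\varphi)=\int q\,(\theta_\ell*\varphi)\dd f_0,\qquad\E(\Lambda[s]u,\psi)=6\pi\int X(\theta_\ell*u)\cdot(\theta_\ell*\psi)\dd f_0 .
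\]
By \eqref{rep}, removing the convolutions costs $O(\ell^2)$. Hence $\E D_2^2\lesssim\e^3$, and Markov's inequality gives the upper bound.

For the lower bound, let $\psi\in C_c^\infty(S\times\Omega)^3$ be divergence free. Since $\J(\psi-\Delta\psi)=\psi$,
\[
\int_S(\tilde u-u,\psi-\Delta\psi)=\int\Theta\dd f_0-\e^3\sum_i\Theta(z_i,r_{i,0})+O(\ell^2),\qquad\Theta=6\pi\int_SXu\cdot\psi\dd t .
\]
Because $Ru\not\equiv0$, we can choose $\psi$ with $\Theta\not\equiv0$ in $L^2(f_0)$ and with spatial support of $f_0$-mass less than one. It suffices to take a function of time multiplied by a field that is constant on a suitable small ball. Then $\Theta$ is bounded and has positive variance. The central limit theorem gives the lower bound.

\textit{Proof of (ii).}
We have $c\in L^2(S;H^2(P))\cap L^\infty$. The Gagliardo--Nirenberg inequality gives $\nabla c\in L^4(S\times P)$. The radii stay positive, and $V$ is $C^{1,1}$ on the relevant range. Differentiating the equation for $X(t,x,r_*)$ twice gives
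\[
|\nabla_x^2X|\lesssim\int_0^t(|\nabla^2c|+|\nabla c|^2).
\]
Thus $X\in L^\infty(S;H^2(P))$ and $q\in L^2(S;H^2(P))$. The midpoint rule on each cube and \eqref{rep} give
\[
\Big|\e^3\sum_i\phi(z_i)-\int_P\phi\Big|+\big|(\av\phi_i-\phi(z_i))_i\big|_2\lesssim\e^2\|\phi\|_{H^2(P)} .
\]
Since $H^2(P)$ is an algebra, \eqref{dual} yields $D_2\lesssim\e^2$. Theorem \ref{th:lower} finishes the proof.\qed

\subsection{Proof of Theorem \ref{th:rates} in the Darcy case}
Here $\delta\asymp\e^2/\kappa$, and $\e+\sqrt\kappa=o(\kappa^{1/4})$. The functions $R$ and $Q$ are Lipschitz in $x$.

\textit{Step 1: The concentration.}
Poincar\'e's inequality on each cube gives $\|\E Q_\e-Q\|_{(H^1)^*}\lesssim\e+\kappa$. Since $\|\theta_i\|_{(H^1)^*}\lesssim\|\theta_i\|_{L^{6/5}}\lesssim\e^{5/2}$, the variance of $Q_\e$ in $(H^1)^*$ is $O(\e^2)$. By \eqref{lin}, the contribution of $\tilde c-c$ is $O(\e+\kappa)$ in root mean square.

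\textit{Step 2: The boundary layer.}
By \eqref{BL} and the minimizing property of $\J u$, we have $\|\J u-u\|\lesssim\kappa^{1/4}$ and $\|\J u-u\|_{H^1}\lesssim\kappa^{-1/4}$. As $\J u=0$ on $\Sigma_2$, the multiplicative trace inequality gives
\[
\|u\|_{L^2(\Sigma_2)}^2\lesssim\kappa^{-1/4}\|\J u-u\| .
\]
Hence $\|\J u-u\|_{L^2(S\times\Omega)}\asymp\kappa^{1/4}$.

\textit{Step 3: The mean drag.}
Let $\psi=\J\phi$ with $\|\phi\|\le1$. Freezing $Ru$ on each cube gives
\[
|(Ru-\E\Lambda[s]u,\psi)|\lesssim\e+\kappa+\e^3\sum_i\Big|\fint_{P_i}\psi-\av\psi_i\Big| .
\]
Both averages agree on affine functions. The $i$-th term is therefore at most a constant times
\[
\min\Big\{\e\int_{P_i}|\nabla\psi|,\ \e^2\int_{P_i}|\nabla^2\psi|\Big\}.
\]
We have $\|\nabla\psi\|\lesssim\kappa^{-1/2}$. Interior Stokes estimates on balls of radius $\sqrt\kappa/2$ bound $\nabla^2\psi$ by $C/\kappa$ in $L^2(\{\dist(\cdot,\partial\Omega)>\sqrt\kappa\})$. The cubes in this set contribute $O(\delta)$. The others fill a volume $O(\sqrt\kappa)$ and contribute $O(\e\kappa^{-1/4})=O(\delta^{1/2}\kappa^{1/4})$. By symmetry of $\J$,
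\[
\|\J(Ru-\E\Lambda[s]u)\|\lesssim\delta+o(\kappa^{1/4}).
\]

\textit{Step 4: The fluctuations.}
By independence,
\[
\E\|\tilde u-\E\tilde u\|^2=36\pi^2\sum_i\operatorname{Var}(s_i)\,\|\J(\av u_i\theta_i)\|^2 .
\]
The radius flow is bi-Lipschitz in $\sigma$, so $\operatorname{Var}(s_i)\asymp\operatorname{Var}(\mathfrak p)$. By Korn's inequality and min--max comparison with the Neumann Laplacian, the $j$-th eigenvalue of $\J$ is $O((1+\kappa j^{2/3})^{-1})$. Its squared Hilbert--Schmidt norm is therefore $O(\kappa^{-3/2})$. The functions $\av u_i\theta_i$ are orthogonal, with squared norms $O(\e^3)$. Thus
\[
\sum_i\|\J(\av u_i\theta_i)\|^2\lesssim\e^3\kappa^{-3/2}\asymp\delta^{3/2}.
\]
Conversely, let $\dist(z_i,\partial\Omega)>2\sqrt\kappa$. Take a divergence-free bump $\psi$ at scale $\sqrt\kappa$ that equals $\av u_i$ on $A_i$. Then $\J(\psi-\kappa\Delta\psi)=\psi$ and $\|\psi-\kappa\Delta\psi\|\lesssim\kappa^{3/4}|\av u_i|$. Pairing with $\psi-\kappa\Delta\psi$ gives
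\[
\|\J(\av u_i\theta_i)\|\gtrsim\e^3\kappa^{-3/4}|\av u_i| .
\]
Since $u\not\equiv0$, we obtain $\E\|\tilde u-\E\tilde u\|_{L^2(S\times\Omega)}^2\asymp\operatorname{Var}(\mathfrak p)\,\delta^{3/2}$.

\textit{Step 5: Conclusion.}
Steps 1--4 and \eqref{du} show that
\[
\delta+(\E D_\infty^2)^{1/2}\asymp\delta+\kappa^{1/4}+\operatorname{Var}(\mathfrak p)^{1/2}\delta^{3/4}.
\]
By \eqref{main}, the same holds with $E_\infty$ in place of $D_\infty$. If $\operatorname{Var}(\mathfrak p)>0$, the term $\delta$ is negligible. Otherwise Theorem \ref{th:lower} gives $E_\infty\gtrsim\delta$.

In the latter case, the gradient bound follows from \eqref{main2}, Step 1, and $\|\nabla\chi\|\lesssim\sqrt\kappa$, which is a consequence of \eqref{gram}. The Wasserstein bound follows from \eqref{main2} and $\W_2(f_\e,f)\lesssim|r-s|_2+\e+\kappa$.\qed

\appendix
\section{Kernels and auxiliary inequalities}\label{app}
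By (A1), $\sum_i\1_{A_i}\le C_0(\ell/\e)^3$. Consequently, for $1\le p\le\infty$,
\begin{equation}\label{overlap}
|\av\phi|_p\lesssim\|\phi\|_{L^p},\qquad\Big\|\sum_ib_i\theta_i\Big\|_{L^p}\lesssim|b|_p .
\end{equation}

Let
\[
\Phi=\frac1{4\pi|x|},\qquad\U=\frac1{8\pi}\Big(\frac{\mathrm{Id}}{|x|}+\frac{x\otimes x}{|x|^3}\Big),
\]
and let $\mu^\rho$ be the uniform probability measure on $\partial B_\rho(0)$. Stokes' law and the mean value formula for biharmonic functions give
\begin{equation}\label{sphere}
\mu^\rho*\U=\frac{\mathrm{Id}}{6\pi\rho}\quad\text{for }|x|\le\rho,\qquad\mu^\rho*\U=\U+\frac{\rho^2}6\Delta\U\quad\text{for }|x|\ge\rho .
\end{equation}
Similarly, $\mu^\rho*\Phi=\min\{\Phi,1/(4\pi\rho)\}$. Define
\[
\Phi_\ell=\Phi-\theta_\ell*\Phi,\qquad\U_\ell=\U-\theta_\ell*\U .
\]
By \eqref{moments}, these kernels equal $\Phi$ and $\U$ in $B_{\ell/8}(0)$ and vanish outside $B_{\ell/4}(0)$. They are $O(|x|^{-1})$, and their gradients are $O(|x|^{-2})$. With a compactly supported pressure $\Pi_\ell$,
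\begin{equation}\label{kernel}
-\Delta\Phi_\ell=\delta_{\{0\}}-\theta_\ell,\qquad-\Delta\U_\ell+\nabla\Pi_\ell=(\delta_{\{0\}}-\theta_\ell)\mathrm{Id},\qquad\dive\U_\ell=0,
\end{equation}
where $\delta_{\{0\}}$ is the Dirac mass. Let $g_i=\Phi_\ell(\cdot-z_i)$ outside $B_i$ and $g_i=1/(4\pi a_i)$ in $B_i$. Then
\begin{equation}\label{gi}
(\nabla g_i,\nabla\phi)=\fint_{\Gamma_i}\phi-\av\phi_i\qquad(\phi\in H^1(\Omega)).
\end{equation}

\begin{lemma}\label{lem:sums}
Let $k_i=\e^3\1_{A_i}/|x-z_i|$. Then
\[
\Big\|\sum_i|b_i|k_i\Big\|\lesssim\ell^2|b|_2,\qquad\Big\|\phi\sum_ik_i\Big\|\lesssim\ell^2\|\phi\|_{H^1}.
\]
Moreover, $|(\sum_j\eta_{ij}|b_j|)_i|_2\le\min\{\delta_0|b|_2,\ |\eta|_3|b|_6\}$.
\end{lemma}
\begin{proof}
For the first two bounds, apply Cauchy--Schwarz with the overlap bound. Then use $\|k_i\|^2\lesssim\e^6\ell$ and Hardy's inequality
\[
\|\phi k_i\|^2\lesssim\e^6(\|\nabla\phi\|_{A_i}^2+\ell^{-2}\|\phi\|_{A_i}^2),
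\]
respectively. For the last bound, $\sum_i(\sum_j\eta_{ij}|b_j|)^2\le\sum_{i,j}\eta_{ij}\eta_i|b_j|^2$. By symmetry of $\eta_{ij}$, the right-hand side is at most $\delta_0^2\sum|b_j|^2$. It is also at most $(\sum\eta_i^3)^{1/2}(\sum\eta_j|b_j|^4)^{1/2}$, and H\"older's inequality applies.
\end{proof}

\begin{lemma}\label{lem:trace}
Every $\phi\in H^1(\Omega_\e)$ has an extension with $\|\phi\|\lesssim\|\phi\|_{\Omega_\e}$ and $\|\nabla\phi\|\lesssim\|\nabla\phi\|_{\Omega_\e}$. For $\phi\in H^1(\Omega)$,
\begin{gather}
\e^3\sum_ir_i\Big|\fint_{\Gamma_i}\phi-\av\phi_i\Big|^2\lesssim\kappa\|\nabla\phi\|^2,\label{trace1}\\
\e^3\sum_ir_i\fint_{\Gamma_i}|\phi|^2+\kappa\sum_ia_i^{-2}\|\phi\|_{B_i}^2\lesssim\|\phi\|_\kappa^2,\qquad\|\phi\|_\B\lesssim\delta\|\phi\|_\kappa .\label{trace2}
\end{gather}
The constants do not depend on a lower bound for the radii.
\end{lemma}
\begin{proof}
The annuli $B_{2a_i}(z_i)\setminus B_i$ are disjoint. On each of them subtract the mean, reflect, cut off, and add the mean back. This construction is scale invariant and gives the extension.

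Taking $\phi=g_j$ in \eqref{gi} shows that
\begin{equation}\label{gram}
\sqrt{a_ia_j}\,|(\nabla g_i,\nabla g_j)|\lesssim\1_{\{i=j\}}+\eta_{ij}.
\end{equation}
By Schur's test, the Gram matrix of the functions $\sqrt{a_i}\nabla g_i$ is bounded. Hence $\sum a_i|(\nabla g_i,\nabla\phi)|^2\lesssim\|\nabla\phi\|^2$, which is \eqref{trace1}. By scaling,
\[
a_i\fint_{\Gamma_i}|\phi|^2+a_i^{-2}\|\phi\|_{B_i}^2\lesssim\|\nabla\phi\|_{B_i}^2+a_i\Big|\fint_{\Gamma_i}\phi\Big|^2 .
\]
Multiply by $\kappa$, sum over $i$, and use \eqref{trace1} and \eqref{overlap}. The last bound in \eqref{trace2} then follows from \eqref{scales}.
\end{proof}

\begin{lemma}\label{lem:int}
Let $v\in H^1(\Omega)$ and $g\in L^2(\Omega)$ satisfy either $-\Delta v=g$, or $-\Delta v+\nabla p=g$ and $\dive v=0$. Then
\[
\Big|\Big(\sup_{B_{K\e^\alpha}(z_i)}|v-\av v_i|\Big)_i\Big|_2+\sqrt\kappa\,\|\nabla v\|_\B\lesssim\delta\big(\sqrt\kappa\,\|\nabla v\|+\kappa\|g\|\big).
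\]
\end{lemma}
\begin{proof}
By \eqref{kernel}, at distance more than $\ell/4$ from $\partial\Omega$ we have
\begin{equation}\label{rep}
v=\theta_\ell*v+\Phi_\ell*g\qquad\text{or}\qquad v=\theta_\ell*v+\U_\ell*g,
\end{equation}
respectively. On $B_{\ell/2}(z_i)$, the gradient of the first term is $O(\ell^{-3/2}\|\nabla v\|_{A_i})$. The second term is $O(\ell^{1/2}\|g\|_{A_i})$ there. By the Hardy--Littlewood--Sobolev inequality, its gradient has $L^6$-norm $O(\|g\|_{A_i})$.

Now sum, using the overlap bound. The first quantity in the statement is $\lesssim\e^\alpha\|\nabla v\|+\ell^2\|g\|$. Moreover,
\[
\|\nabla v\|_\B\lesssim\e^{3(\alpha-1)/2}\|\nabla v\|+\e^\alpha(\ell/\e)^{3/2}\|g\| .
\]
Since $\e^\alpha(\ell/\e)^{3/2}\lesssim\ell^3/\kappa\le\sqrt\kappa\,\delta$, the claim follows from \eqref{scales}.
\end{proof}

\begin{lemma}\label{lem:coer}
For the radii of a weak solution and all $v\in\V$,
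\[
\|v\|_\kappa^2\lesssim\mathsf a(v,v)+(\Lambda[r]v,v).
\]
If $v=0$ on $\B$, then $\|v\|_\kappa^2\lesssim\mathsf a(v,v)$.
\end{lemma}
\begin{proof}
Korn's and Poincar\'e's inequalities give $\kappa\|v\|_{H^1}^2\lesssim\mathsf a(v,v)$. This settles the case $\alpha=3$. For $\alpha<3$, extend $v$ to $\R^3$ and let $I=\{i:r_{i,0}\ge r_*\}$. By (A4), Poincar\'e's inequality and the overlap bound,
\[
\|v\|^2\lesssim\frac{\e^3}{\ell^3}\sum_{i\in I}\|v\|_{B_{C_0\ell}(z_i)}^2\lesssim\e^3\sum_{i\in I}|\av v_i|^2+\ell^2\|v\|_{H^1}^2 .
\]
We have $r_i\ge\xi(T)$ for $i\in I$, and $\ell^2\le\kappa$. This proves the first claim. The second follows from \eqref{trace1}.
\end{proof}

The last lemma uses the pointwise Sobolev inequality of Haj\l asz \cite{H}. For a related use of maximal functions with Wasserstein distances, see \cite[Appendix B]{GHM}.

\begin{lemma}\label{lem:transport}
Let $f_1,f_2$ be probability measures on $\Omega\times[0,C_0]$ with spatial densities $O(1)$, and let $1<p<\infty$. Let $\Psi$ be continuous, with $|\nabla_x\Psi|+|\partial_\sigma\Psi|\le g(x)$ for some $g\in L^{p'}(\Omega)$. Then
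\[
\Big|\int\Psi\dd(f_1-f_2)\Big|\lesssim\W_p(f_1,f_2)\|g\|_{L^{p'}} .
\]
\end{lemma}
\begin{proof}
Let $Mg$ be the maximal function of $g$ extended by zero. Two points $x,x'$ of a Lipschitz domain are joined by a chain of interior balls. Their radii decrease geometrically from order $|x-x'|$ towards both ends and are comparable to the distance to the nearer end. Poincar\'e's inequality along this chain gives, for $x,x'$ outside a null set,
\[
|\Psi(x,\sigma)-\Psi(x',\sigma')|\lesssim(|x-x'|+|\sigma-\sigma'|)\big(Mg(x)+Mg(x')\big).
\]
Integrate against an optimal coupling. H\"older's inequality, the bounds on the spatial densities, and the maximal theorem give the claim.
\end{proof}

\end{document}
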